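\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks]{hyperref}
\usepackage{indentfirst}
\usepackage[a4paper]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremletters}{Theorem}
\renewcommand{\thetheoremletters}{\Alph{theoremletters}}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\op}{\operatorname}
\newcommand{\ce}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\no}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\ze}[1]{\mathbf{Z}(#1)}
\newcommand{\rad}[2]{\mathbf{O}_{#1}(#2)}
\newcommand{\syl}[2]{\op{Syl}_{#1}(#2)}
\newcommand{\irr}[1]{\op{Irr}(#1)}
\newcommand{\aut}[1]{\op{Aut}(#1)}
\newcommand{\Alt}{\op{Alt}}
\newcommand{\Sym}{\op{Sym}}

\begin{document}

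\title{\bf On zeros of irreducible characters that are stable under automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Felipe, Grittini and Sotomayor proved that a normal subgroup $N$ of a finite group $G$ has a normal Sylow $p$-subgroup exactly when certain irreducible characters of $G$ have no zeros among the $p$-elements of $N$. We give a simpler proof of their theorem, in its most general form, in which no character has to be extended. It comes from a statement about $N$ alone: if a Sylow $p$-subgroup $P$ of $N$ is not normal, then some irreducible constituent of $(1_P)^N$ vanishes on a whole $\aut{N}$-orbit of $p$-elements. As in the earlier proofs, the classification of finite simple groups is used.
\end{abstract}

\section{Introduction}

Throughout, groups are finite and $p$ is a prime. Following I.M. Isaacs, G. Navarro and T.R. Wolf \cite{INW}, an element of a group $G$ is called \emph{non-vanishing} in $G$ if no irreducible character of $G$ takes the value zero on it. S. Dolfi, E. Pacifici, L. Sanus and P. Spiga \cite{DPSS} showed that a Sylow $p$-subgroup $P$ of $G$ is normal when all its elements are non-vanishing, and G. Malle and G. Navarro \cite{MN} found that it suffices to test the constituents of $(1_P)^G$. M.J. Felipe, N. Grittini and V. Sotomayor then carried both results over to normal subgroups. The aim of this paper is to give a simpler proof of their two theorems.

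\begin{theoremletters}[{\cite[Theorem A]{FGS}}]
\label{A}
Suppose that $N\unlhd G$. If the $p$-elements of $N$ are all non-vanishing in $G$, then the Sylow $p$-subgroup of $N$ is normal. Hence $N$ is nilpotent if this holds for every prime $p$.
\end{theoremletters}

Theorem \ref{A} is a consequence of the following characterisation. The choices $H=P_0$ and $H\in\syl{p}{G}$ in it give the equivalences of \cite[Theorem B]{FGS}.

\begin{theoremletters}[{\cite[Theorem 3.2]{FGS}}]
\label{B}
Suppose that $N\unlhd G$ and $H\leqslant G$, that $P_0=H\cap N$ is a Sylow $p$-subgroup of $N$, and that $\beta\in\irr{H/P_0}$. Then $P_0\unlhd N$ if and only if no irreducible constituent of $\beta^G$ vanishes on a $p$-element of $N$.
\end{theoremletters}

The obstacle is that a zero of a character of $N$ need not be a zero of the characters of $G$ above it (see Example \ref{ex}). The proof in \cite{FGS} carries $G$, $N$, $H$ and $\beta$ through an induction, and builds a character of $G$ in each of three cases. Two of these constructions extend a character and apply Gallagher's theorem. One of them also needs \cite[Theorem 2.1]{MN}, which gives a suitable character extendible to $\aut{S}$ for each non-abelian simple group $S$ without characters of $p$-defect zero, together with the extension lemma \cite[Lemma 5]{BCLP}.

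We ask instead that the set of zeros contain an orbit of the automorphism group. Such zeros pass to every character above, by Clifford's theorem. So $G$, $H$ and $\beta$ leave the argument, and what remains is the next result, which implies Theorem \ref{B} in a few lines.

\begin{theoremletters}
\label{C}
Suppose that $P\in\syl{p}{N}$ is not normal in the group $N$. Then there exist $x\in P$ and an irreducible constituent $\theta$ of $(1_P)^N$ such that $\theta(x^a)=0$ for all $a\in\aut{N}$.
\end{theoremletters}

In particular, when $P_0$ is not normal in Theorem \ref{B}, one element $x$ serves for all $G$, $H$ and $\beta$.

This formulation also eases the work on simple groups. Every $p$-block contains a constituent of $(1_P)^N$, so it is enough to find a defect group that misses an orbit of $p$-elements, and there is no need to identify the character. For the alternating groups this is a count of fixed points, valid for all primes, and the theorem of A. Granville and K. Ono \cite{GO} on the existence of $p$-cores of every size for $p\geqslant5$ is not required. For the sporadic groups we do not decompose $(1_P)^N$, and only $M_{22}$ and $M_{24}$ call for an explicit character.

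The two minimal configurations in our induction are those met in \cite{MN} and \cite{FGS}, and the use of Mackey's formula in Lemma \ref{lift} is taken from \cite{FGS}. Lemma \ref{orbit} is a special case of \cite[Lemma 2.8]{DPSS}, which we prove directly. The closest later work is by E. Giannelli, S. Law, J. Long and C. Vallejo \cite{GLLV}, who sharpen the case $N=G$. They replace extendible characters by $\aut{S}$-invariant ones, and they also use blocks for the alternating groups. Since they need multiplicities prime to $p$, their proof involves symmetric functions and a machine computation of $(1_P)^S$ for ten sporadic groups.

No result of \cite{BCLP, DPSS, FGS, GLLV, MN} is assumed here. Apart from textbook character and block theory, we use only the known facts on simple groups stated in Theorem \ref{cfsg} and Lemma \ref{data}. We do not remove the classification. For $N=G$, Theorem \ref{B} implies the normality part of the It\^o--Michler theorem, for which we know of no classification-free proof.

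\section{Preliminaries}

Our notation follows \cite{ISA} for characters, \cite{NAV} for blocks and \cite{ATLAS} for sporadic groups. If a group $A$ acts on a group $M$ and $\lambda\in\irr{M}$, then $I_A(\lambda)$ is the stabiliser of $\lambda$ in $A$. A partition is a \emph{$p$-core} if none of its hook lengths is divisible by $p$.

We need two standard facts on blocks. The first is due to R. Brauer.

\begin{lemma}[{\cite[Corollary 5.9]{NAV}}]
\label{brauer}
If $\theta\in\irr{G}$ lies in a $p$-block with defect group $D$, then $\theta$ vanishes on every $p$-element of $G$ that has no conjugate in $D$.
\end{lemma}

\begin{lemma}
\label{cores}
If there is a $p$-core of size $c\leqslant n$ with $c\equiv n \pmod p$, then some $p$-block of $\Alt(n)$ has a defect group that fixes at least $c$ points.
\end{lemma}

\begin{proof}
The core labels a block of $\Sym(n)$ that has a Sylow $p$-subgroup of $\Sym(n-c)$ as a defect group \cite[6.1.21 and Section 6.2]{JK}. A defect group of a block of $\Alt(n)$ covered by it lies in a conjugate of that subgroup \cite[Theorem 9.26]{NAV}.
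\end{proof}

The classification enters through the following statement. Part (a) is in \cite[Section 7.1]{GLS}. Part (b) is due to G.O. Michler \cite{MI} and W. Willems \cite{WI} for groups of Lie type, and is read from \cite{ATLAS} for the sporadic groups and the Tits group. It is recorded in \cite[Corollary 2]{GO}.

\begin{theorem}
\label{cfsg}
Let $S$ be a non-abelian simple group.

\emph{(a)} If $p$ does not divide $\abs{S}$, then the Sylow $p$-subgroups of $\aut{S}$ are cyclic.

\emph{(b)} If $S$ has no $p$-block with trivial defect group, then $S\cong\Alt(n)$ with $n\geqslant 7$, or $(S,p)$ is one of the twelve pairs in Lemma \ref{data}.
\end{theorem}

In the next lemma, the defect groups are taken from \cite{LA} for $p=2$ and from \cite{HL} for $p=3$. The element orders and part (b) are in \cite{ATLAS}.

\begin{lemma}
\label{data}
\emph{(a)} Each group $S$ below has a $p$-block with defect group $D$, and an element of order $m$.
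\[
\begin{array}{c|l|c|c}
p & S & D & m\\ \hline
2 & M_{12},\ J_2,\ HS,\ Ru & C_2\times C_2 & 8\\
2 & Co_3 & C_2\times C_2\times C_2 & 8\\
2 & Suz,\ Co_1,\ B & \text{dihedral of order } 8 & 8\\
3 & Suz,\ Co_3 & C_3 & 9
\end{array}
\]

\emph{(b)} Let $p=2$ and $S=M_{22}$ or $M_{24}$. Then $S$ has a subgroup of index $231$ or $759$, whose permutation character has irreducible constituents of degrees $1, 21, 55, 154$ or $1, 23, 252, 483$, respectively. The constituent of degree $154$, respectively $252$, vanishes on the unique class of elements of order $8$ of $S$.
\end{lemma}

We close the section with an orbit lemma. The argument on conjugacy classes in its proof goes back to Burnside.

\begin{lemma}
\label{orbit}
Let an elementary abelian $p$-group $A$ act by automorphisms on a $p'$-group $M$ that is a direct product of isomorphic simple groups. Then $I_A(\lambda)=\ce{A}{M}$ for some $\lambda\in\irr{M}$.
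\end{lemma}

\begin{proof}
The group $M$ is a direct product of minimal $A$-invariant normal subgroups (by Maschke's theorem, if $M$ is abelian). Taking the product of one character from each, we may assume that $M$ itself is minimal.

If $M$ is abelian, take any $\lambda\neq 1_M$. For $a\in I_A(\lambda)$, the subgroup $[M,a]\leqslant\ker\lambda$ is proper and $A$-invariant, so it is trivial.

Otherwise $A$ permutes the simple factors of $M$ transitively. Let $S$ be the first factor. By Theorem \ref{cfsg} (a), the group $E$ of automorphisms that $\no{A}{S}$ induces on $S$ has order $1$ or $p$. Some $1_S\neq\sigma\in\irr{S}$ has $I_E(\sigma)=1$. If not, then $\abs{E}=p$ and $E$ fixes every irreducible character of $S$, and hence every class. As the classes have $p'$-size, the proper subgroup $\ce{S}{E}$ then meets all of them, which is impossible. Now put $\lambda=\sigma\times 1\times\cdots\times 1$. An element of $I_A(\lambda)$ normalises $S$ and fixes $\sigma$, so it centralises $S$. Since $A$ is abelian, it centralises all the $A$-conjugates of $S$, and thus $M$.
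\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}

For a group $G$ and $P\in\syl{p}{G}$, write $\Pi_G=(1_P)^G$. We call a $p$-element $x\in G$ a \emph{stable zero} of $G$ if some irreducible constituent of $\Pi_G$ vanishes on the whole $\aut{G}$-orbit of $x$. Thus Theorem \ref{C} says that a group has a stable zero unless its Sylow $p$-subgroup is normal. We first show that these zeros pass to larger groups.

\begin{lemma}
\label{lift}
Suppose that $N\unlhd G$ and $H\leqslant G$, that $R=H\cap N$ is a $p$-group, and that $\beta\in\irr{H/R}$. If $x$ is a stable zero of $N$, then some irreducible constituent of $\beta^G$ vanishes on the $\aut{N}$-orbit of $x$.
\end{lemma}

\begin{proof}
Let $\theta$ be an irreducible constituent of $\Pi_N$ that vanishes on this orbit. By Mackey's formula $(\beta^G)_N$ contains $(\beta_R)^N=\beta(1)(1_R)^N$, which contains $\Pi_N$ because $R$ lies in a Sylow $p$-subgroup of $N$. So some irreducible constituent $\chi$ of $\beta^G$ lies over $\theta$. By Clifford's theorem $\chi_N$ is a sum of $G$-conjugates of $\theta$, and each of them vanishes on the orbit.
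\end{proof}

\begin{corollary}
\label{char}
Let $K$ be a characteristic subgroup of $G$. If $K$ or $G/K$ has a stable zero, then so does $G$.
\end{corollary}

\begin{proof}
Every automorphism of $G$ acts on $K$ and on $G/K$. Let $P\in\syl{p}{G}$. For $K$, apply Lemma \ref{lift} with $H=P$ and $\beta=1_P$. For $G/K$, lift the stable zero to a $p$-element of $G$, and note that $\Pi_{G/K}$ inflates to $(1_{PK})^G$, which is contained in $\Pi_G$.
\end{proof}

Our source of stable zeros is the well-known fact that $\Pi_G$ has a constituent in every $p$-block.

\begin{lemma}
\label{block}
Let $D$ be a defect group of a $p$-block of $G$. A $p$-element $x\in G$ with no $\aut{G}$-conjugate in $D$ is a stable zero of $G$.
\end{lemma}

\begin{proof}
Let $V$ be a simple module in the block, over an algebraically closed field of characteristic $p$. A Sylow $p$-subgroup $P$ fixes a non-zero vector of $V$, so $V$ is a quotient of the permutation module on the cosets of $P$. The Brauer character of that module is the restriction of $\Pi_G$ to the $p$-regular elements. Hence some irreducible constituent of $\Pi_G$ lies in the block, and it vanishes on the orbit of $x$ by Lemma \ref{brauer}.
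\end{proof}

\begin{proposition}
\label{simple}
A non-abelian simple group $S$ of order divisible by $p$ has a stable zero.
\end{proposition}

\begin{proof}
If $S$ has a $p$-block with trivial defect group, apply Lemma \ref{block} to an element of order $p$. For the pairs in Lemma \ref{data} (a), apply it to an element of order $m$, since $D$ has no element of that order. In Lemma \ref{data} (b) the subgroups have odd index, so their permutation characters are contained in $\Pi_S$, and the elements of order $8$ are stable zeros.

By Theorem \ref{cfsg} (b), we are left with $S=\Alt(n)$, where $n\geqslant 7$, $n\geqslant p$ and $\aut{S}=\Sym(n)$. Write $n=wp+r$ with $0\leqslant r<p$. Let $x$ be a product of $w$ disjoint $p$-cycles; if $p=2$ and $w$ is odd, replace two of the transpositions by a $4$-cycle on the same points. Then $x$ is a $p$-element of $S$ with exactly $r$ fixed points. Choose a partition $\kappa$ of size $c$ as follows.
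\[
\begin{array}{l|c|c|l}
 & \kappa & c & \text{hook lengths that occur}\\ \hline
r>0 & (p,1^r) & p+r & 1,\ldots,p-1 \text{ and } p+r\\
r=0,\ p\geqslant 5 & (p-2,2) & p & \text{all less than } p\\
r=0,\ p=3 & (4,2) & 6 & 1,2,4,5\\
r=0,\ p=2 & (3,2,1) & 6 & 1,3,5
\end{array}
\]
In each row $\kappa$ is a $p$-core, $c\equiv n\pmod p$ and $r<c\leqslant n$. By Lemma \ref{cores}, some defect group of $S$ fixes more than $r$ points. It therefore contains no $\Sym(n)$-conjugate of $x$, and Lemma \ref{block} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $N$ be a counterexample of least order. By Corollary \ref{char},
\begin{equation}
\label{min}
K \text{ and } N/K \text{ have normal Sylow $p$-subgroups if } 1<K<N \text{ is characteristic.}\tag{$*$}
\end{equation}
As $P$ is not normal, this forces $\rad{p}{N}=1$. Let $M$ be a minimal non-trivial characteristic subgroup of $N$, so that $M=S\times\cdots\times S$ with $S$ simple.

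Suppose that $M=N$. Then $S$ is non-abelian of order divisible by $p$. By Proposition \ref{simple}, an irreducible constituent $\sigma$ of $\Pi_S$ vanishes on the $\aut{S}$-orbit of a $p$-element $y$. Automorphisms of $N$ permute the simple factors, so the constituent $\sigma\times\cdots\times\sigma$ of $\Pi_N$ vanishes on the $\aut{N}$-orbit of $(y,\ldots,y)$, a contradiction.

Hence $M<N$. By \eqref{min} and $\rad{p}{N}=1$, the group $M$ is a $p'$-group and $PM/M\unlhd N/M$. Let $A=\Omega_1(\ze{P})\neq 1$. Then $AM/M=\Omega_1(\ze{PM/M})$ is characteristic in $N/M$, so $AM$ is characteristic in $N$. The Sylow $p$-subgroup $A$ of $AM$ is not normal in $AM$, because $\rad{p}{N}=1$. So \eqref{min} gives $N=AM$ and $P=A$. Now $\ce{A}{M}$ is central in $N$, and thus trivial. By Lemma \ref{orbit}, some $\lambda\in\irr{M}$ has $I_N(\lambda)=M$. Then $\theta=\lambda^N$ is irreducible and vanishes outside $M$, in particular on all non-trivial $p$-elements. Since $[\theta_P,1_P]=\theta(1)/\abs{P}\neq0$, it is a constituent of $\Pi_N$. So $N$ is not a counterexample.
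\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
If $P_0\unlhd N$, then $P_0$ is a normal subgroup of $G$ contained in $\ker\beta$, and hence in $\ker\beta^G$. So $\chi(x)=\chi(1)\neq0$ for each irreducible constituent $\chi$ of $\beta^G$ and each $p$-element $x\in N$. If $P_0$ is not normal in $N$, then $N$ has a stable zero by Theorem \ref{C}, and some irreducible constituent of $\beta^G$ vanishes on it by Lemma \ref{lift}. This proves Theorem \ref{B}. Theorem \ref{A} follows on taking $H=P_0\in\syl{p}{N}$ and $\beta=1_{P_0}$.
\end{proof}

\begin{example}
\label{ex}
(1) The automorphisms cannot be ignored in the proof of Lemma \ref{lift}. Let $p=2$, and let $N=\Sym(3)\times\Sym(3)$ be the base group of $G=\Sym(3)\wr C_2$. Take a transposition $t$, and $\psi\in\irr{\Sym(3)}$ of degree $2$. The constituent $\theta=\psi\times 1$ of $\Pi_N$ vanishes on $(t,1)$. However, the only irreducible character of $G$ over $\theta$ is $\theta^G$, whose value there is $2$.

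(2) The two zeros in Lemma \ref{data} (b) can be seen by hand. The character of degree $252$ of $M_{24}$ counts fixed pairs minus fixed points, and an element of order $8$, of cycle type $(8,8,4,2,1,1)$, fixes two of each. The character of degree $154$ of $M_{22}$ counts fixed pairs minus fixed hexads. An element of order $8$ has cycle type $(8,8,4,2)$, so it fixes one pair and one set of six points. That set is a hexad, because the number of hexads, $77$, is odd.
\end{example}

\begin{thebibliography}{99}

\bibitem{BCLP} M. Bianchi, D. Chillag, M.L. Lewis and E. Pacifici, Character degree graphs that are complete graphs, \emph{Proc. Amer. Math. Soc.} \textbf{135} (2007), 671--676.

\bibitem{ATLAS} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{DPSS} S. Dolfi, E. Pacifici, L. Sanus and P. Spiga, On the orders of zeros of irreducible characters, \emph{J. Algebra} \textbf{321} (2009), 345--352.

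\bibitem{FGS} M.J. Felipe, N. Grittini and V. Sotomayor, On zeros of irreducible characters lying in a normal subgroup, arXiv:1902.03170.

\bibitem{GLLV} E. Giannelli, S. Law, J. Long and C. Vallejo, Sylow branching coefficients and a conjecture of Malle and Navarro, \emph{Bull. London Math. Soc.} \textbf{54} (2022), 552--567.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{GO} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups, \emph{Trans. Amer. Math. Soc.} \textbf{348} (1996), 331--347.

\bibitem{HL} G. Hiss and K. Lux, \emph{Brauer Trees of Sporadic Groups}, Clarendon Press, Oxford, 1989.

\bibitem{ISA} I.M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{INW} I.M. Isaacs, G. Navarro and T.R. Wolf, Finite group elements where no irreducible character vanishes, \emph{J. Algebra} \textbf{222} (1999), 413--423.

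\bibitem{JK} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, Reading, 1981.

\bibitem{LA} P. Landrock, The non-principal $2$-blocks of sporadic simple groups, \emph{Comm. Algebra} \textbf{6} (1978), 1865--1891.

\bibitem{MN} G. Malle and G. Navarro, Characterizing normal Sylow $p$-subgroups by character degrees, \emph{J. Algebra} \textbf{370} (2012), 402--406.

\bibitem{MI} G.O. Michler, A finite simple group of Lie type has $p$-blocks with different defects, $p\neq2$, \emph{J. Algebra} \textbf{104} (1986), 220--230.

\bibitem{NAV} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, Cambridge, 1998.

\bibitem{WI} W. Willems, Blocks of defect zero in finite simple groups of Lie type, \emph{J. Algebra} \textbf{113} (1988), 511--522.

\end{thebibliography}

\end{document}
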